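# Siegel's theorems on abstract CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a smooth compact abstract CR manifold of CR dimension $n$ and CR codimension $k$, not assumed to be locally embeddable. If $M$ is essentially pseudoconcave, the quotients of CR sections of CR line bundles form a finitely generated field of transcendence degree at most $n+k$, in which analytic and algebraic dependence coincide. The same holds if $M$ is subelliptic and has weak unique continuation. If $M$ is 1-pseudoconcave, it holds even for the functions that are only locally quotients. These results come from a necessary and sufficient condition, which also contains the theorem of Hill and Nacinovich for manifolds with the extension property $E$. The strong maximum principle is not a sufficient condition.

**Contents.** Introduction. 1. Preliminaries. 2. A criterion for Siegel's theorems. 3. Essentially pseudoconcave manifolds. 4. Subelliptic manifolds. 5. The Chow theorem. 6. A counterexample.

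## Introduction

The meromorphic functions on a connected compact complex manifold form an algebraic function field, and they are algebraically dependent exactly when they are analytically dependent. Siegel's proof [Si] plays the Schwarz lemma against a count of parameters, and Andreotti [A] carried it over to pseudoconcave spaces. Hill and Nacinovich [HN3] proved these theorems for compact CR manifolds of type $(n,k)$, with the bound $n+k$ for the transcendence degree. Their hypothesis is property $E$: the manifold lies generically in a complex manifold, and all germs of CR functions extend holomorphically. The noncompact case is treated in [HN4], and [AHNP2], [NP1] supply further manifolds with property $E$. As far as we know, all CR versions of Siegel's theorems assume this property, and hence local embeddability.

This is a real restriction, since a compact 1-pseudoconcave CR manifold may be nowhere locally embeddable [Le]. A field $\hat{\mathcal K}(M)$ is attached in [HN3] to every essentially pseudoconcave abstract CR manifold, by means of line bundles that need not be locally CR trivial. Neither a bound on its transcendence degree nor its finite generation is obtained there.

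We prove Siegel's theorems for $\hat{\mathcal K}(M)$ on every compact essentially pseudoconcave $M$ (Theorem 3.1), and on every compact subelliptic $M$ with weak unique continuation (Theorem 4.1). When $M$ is essentially pseudoconcave of finite type, we prove them for the field of all local quotients (Theorem 3.2). The common source is Theorem 2.1, which says that Siegel's theorems are equivalent to an inequality of Bernstein–Walsh type. Property $E$ implies this inequality, so the theorem of [HN3] is included. In §6 we give a compact real analytic hypersurface on which smooth CR functions satisfy the strong maximum principle, although the CR meromorphic functions have infinite transcendence degree.

Several ideas are borrowed. The link between algebraicity and Bernstein–Walsh inequalities is due to Sadullaev [Sa2]. The local reduction in Lemma 2.2 follows Nacinovich and Porten [NP2, Proposition 2.5]. The operator $P$ of §3, and its use with Bony's theorem, come from [HN1], [HN2], [NP2]. In §4 we extract approximate roots by $L^2$ estimates, in the manner of Bombieri [Bm] and Demailly [D]; Napier and Ramachandran [NR] also combine $L^2$ estimates with finite dimensionality. The rotating discs of §6 are modelled on the worm domain [DF].

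We do not know whether hypoellipticity can replace subellipticity in Theorem 4.1, or whether finite type is needed in Theorem 3.2.

## §1 Preliminaries

Throughout, $M$ is a connected smooth abstract CR manifold of type $(n,k)$, and $HM$, $T^{0,1}M$, $\bar\partial_M$ have their usual meaning. Formal integrability is never used. The differential of a CR function annihilates $T^{0,1}M$, so at most $n+k$ such differentials are independent at a point.

Let $\mathcal G(M)$ be the ring of smooth CR functions defined on dense open subsets of $M$, two being identified if they agree on a dense open set. Suprema are taken over the points where a function is defined. A *CR function field* is a subfield of $\mathcal G(M)$ containing $\mathbb C$. Its nonzero elements are invertible, so they vanish on no nonempty open set.

If $A$ is a smooth $(0,1)$-form, an *$A$-function* is a smooth solution of $\bar\partial_Ms+As=0$. The product of an $A$-function and an $A'$-function is an $(A+A')$-function, and a quotient of two $A$-functions is CR. In a smooth local frame, the CR sections of a CR line bundle are the $A$-functions for some $A$ [HN3, §1].

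We consider three subrings of $\mathcal G(M)$. In each case the denominators must have nowhere dense zero sets.

* $\mathcal K(M)$ consists of the functions that are locally quotients of smooth CR functions.
* $\hat{\mathcal K}(M)$ consists of the quotients of two global CR sections of a CR line bundle.
* $\tilde{\mathcal K}(M)$ consists of the functions that are locally quotients of two $A$-functions, for some $A$.

The first two are those of [HN3], and the third contains both.

Functions $f_1,\dots,f_m$ are *analytically dependent* if $df_1\wedge\dots\wedge df_m\equiv0$. We say that *Siegel's theorems hold* for a CR function field $\mathcal F$ if:

* **(S1)** elements of $\mathcal F$ are algebraically dependent over $\mathbb C$ if and only if they are analytically dependent;
* **(S2)** the transcendence degree $d$ of $\mathcal F$ is at most $n+k$;
* **(S3)** for every transcendence basis $f_1,\dots,f_d$, the field $\mathcal F$ is a simple finite extension of $\mathbb C(f_1,\dots,f_d)$.

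Algebraic dependence always implies analytic dependence, as one sees by differentiating a relation of least degree.

We shall use three facts about a smooth generic submanifold $N$ of a complex manifold.

* **(F1)** $N$ has property $E$ if and only if all germs of CR distributions on $N$ are smooth [NP1].
* **(F2)** If $N$ has property $E$, each open $\omega\subset N$ has an ambient neighborhood to which all smooth CR functions on $\omega$ extend holomorphically without taking new values [HN3, Theorem 1.1, Corollary 1.2].
* **(F3)** No nonempty open subset of $N$ is pluripolar [Sa1].

We say that $M$ satisfies *condition $W$* if there are global smooth sections $L_j=X_j+iX_{r+j}$ of $T^{0,1}M$, $1\le j\le r$, with the $X_j$ real, such that:

1. $\sum_j[L_j,\bar L_j]$ is a section of $\mathbb CHM$;
2. any two points of $M$ are joined by a piecewise integral curve of $\pm X_1,\dots,\pm X_{2r}$;
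3. the open set $O$ on which the $X_j$ and their iterated commutators span $TM$ is not empty.

Recall that $M$ is *essentially pseudoconcave* if it is minimal at each point and all its Levi forms are traceless for some smooth Hermitian metric on $HM$. Every 1-pseudoconcave manifold is essentially pseudoconcave [HN1].

**Lemma 1.1.** *A compact essentially pseudoconcave $M$ satisfies condition $W$, with $O$ the set of points of finite type. If $M$ is 1-pseudoconcave, then $O=M$.*

*Proof.* Take finitely many local orthonormal frames $Z_{a1},\dots,Z_{an}$ of $T^{0,1}M$, and real cut-off functions $\chi_a$ without common zero. Let the $L_j$ be the fields $\chi_aZ_{ai}$. The trace condition gives (1), and the $X_j$ span $HM$.

The orbits of the $X_j$ are immersed submanifolds tangent to $HM$ [Su]. By minimality they are open, which gives (2). Where the Lie algebra of the $X_j$ has maximal rank, the Frobenius theorem and minimality show that it spans $TM$. This gives (3). If $M$ is 1-pseudoconcave, no nonzero characteristic covector has zero Levi form, so the first commutators suffice everywhere. ∎

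## §2 A criterion for Siegel's theorems

In this section $M$ need not be compact. Let $\mathcal F$ be a CR function field. A nonempty open set $O\subset M$ is *regular* for $\mathcal F$ if:

* **(a)** CR distributions on open subsets of $O$ are smooth;
* **(b)** whenever $h$ is a smooth CR function on a connected open $\omega\subset O$, and $g\in\mathcal F$ agrees with $h$ on a nonempty open set, $g$ agrees with $h$ on $\omega$.

Let $f=(f_1,\dots,f_m)\in\mathcal F^m$. Its *rank* at a point is the complex dimension of the span of the $df_i$. Let $R_\ell(f)$ be the set of $g\in\mathcal F$ satisfying an equation
$$g^\kappa+a_1(f)g^{\kappa-1}+\dots+a_\kappa(f)=0,$$
where $a_i$ is a polynomial of degree at most $i\ell$. Equivalently, $gt^\ell$ is integral over $\mathbb C[t,tf_1,\dots,tf_m]$.

Thus $R_\ell(f)$ is a vector space containing the polynomials of degree $\le\ell$ in $f$, and $R_\ell R_{\ell'}\subset R_{\ell+\ell'}$. The usual bound for the roots of an equation gives
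$$|g|\le C_g(1+|f|)^\ell\qquad(g\in R_\ell(f)).\tag{2.1}$$

**Theorem 2.1.** *Let $O$ be regular for $\mathcal F$. The following are equivalent.*

1. *$\mathcal F$ is finitely generated over $\mathbb C$, and elements of $\mathcal F$ that are analytically dependent on $O$ are algebraically dependent.*
2. *For every finite family $f$ in $\mathcal F$ there is a nonempty open $O_f\subset O$, on which $f$ is smooth and has the largest rank it attains in $O$, with the following property. For all nonempty open $V\subset U\Subset O_f$ there is $c>0$ such that*
$$\sup_U|g|\le e^{c\ell}\sup_V|g|\qquad(\ell\ge1,\ g\in R_\ell(f)).\tag{2.2}$$

*When these conditions are satisfied, Siegel's theorems hold for $\mathcal F$.*

The proof needs two lemmas. For $z=(z_1,\dots,z_d)$ we write $dz=dz_1\wedge\dots\wedge dz_d$.

**Lemma 2.2.** *Let $z_1,\dots,z_d$, with $d\ge1$, be smooth CR functions such that $dz\neq0$ on a nonempty open $O'\subset O$. There are nonempty open sets $V\subset U\Subset O'$ with the following property. Let $\mu\ge0$, and let $\mathcal E$ be a vector space of bounded $C^1$ functions on $U$ satisfying*
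$$dg\wedge dz=0,\qquad \sup_U|g|\le e^\mu\sup_V|g|.$$
*Then $\dim\mathcal E\le\binom{[\mu]+d}{d}$.*

*Proof.* Near a point where the real rank of $z$ is maximal, choose $U\Subset O'$ on which $z$ is a submersion with connected fibers onto a submanifold $N\subset\mathbb C^d_w$. Since $dz\ne0$, the submanifold $N$ is generic, and its CR distributions are the solutions of $du\wedge dw=0$. Their pullbacks to $U$ are CR, hence smooth by (a). So they are smooth themselves, and $N$ has property $E$ by (F1).

Let $\Delta$ be a polydisc centered at a point of $N$, inside the neighborhood given by (F2). Let $\Delta'$ be the concentric polydisc whose radii are smaller by the factor $e^{-1}$, and put $V=U\cap z^{-1}(\Delta')$.

Each $g\in\mathcal E$ is constant on the fibers and descends to a CR function on $N$. Hence $g=G\circ z$ on $V$, where $G$ is holomorphic on $\Delta$, depends linearly on $g$, and satisfies $|G|\le\sup_U|g|$. If $G$ vanishes to order $[\mu]+1$ at the center, the Schwarz lemma gives
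$$\sup_U|g|\le e^{\mu-[\mu]-1}\sup_U|g|,$$
so $g=0$. Thus $g$ is determined by the $[\mu]$-jet of $G$. ∎

**Lemma 2.3.** *Let $g\in\mathcal F$ be algebraic over $\mathbb C(f)$, and let $f$ be smooth on an open $O'\subset O$. There is a nonzero $b\in\mathbb C[f]$ such that $bg$ is integral over $\mathbb C[f]$ and extends to a $C^1$ function on $O'$, whose differential lies everywhere in the span of the $df_i$.*

*Proof.* After multiplying $g$ by a nonzero element of $\mathbb C[f]$, we may write its minimal polynomial as $Q(f,T)$, where $Q(w,T)$ is a polynomial that is monic in $T$. Let $D(w)$ be its discriminant. Then $D(f)\neq0$ in $\mathcal F$.

Near a point of $O'$ where $D(f)\ne0$, the roots $h_i$ of $Q(f,T)$ are distinct holomorphic functions of $f$. The function $g$ agrees with one of them on some open set, and hence near that point by (b). So $g$ is smooth on $O'\cap\{D(f)\ne0\}$. It is also locally bounded on $O'$. We have
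$$Q_T(f,g)\,dg=-\sum_jQ_{w_j}(f,g)\,df_j,\qquad |D(f)|=\prod_i|Q_T(f,h_i)|.$$
Therefore $D(f)\,dg$ is locally bounded on $O'$. It follows that $D(f)^2g$, extended by zero, is $C^1$, with vanishing differential where $D(f)=0$. ∎

*Proof of Theorem 2.1.* Assume (2). Let $f=(f_1,\dots,f_m)$ be algebraically independent, and let $d$ be its rank on $O_f$. Then $d\ge1$, because an element of $\mathcal F$ that is constant on an open set is constant.

Apply Lemma 2.2 to $d$ of the $f_i$ having independent differentials on an open subset of $O_f$. Take $c$ from (2.2) for the resulting $U$ and $V$. The polynomials of degree $\le\ell$ in $f$ give
$$\binom{\ell+m}{m}\le\binom{[c\ell]+d}{d}\quad\text{for all }\ell.$$
Hence $m=d$, which proves the assertion on dependence. In particular the transcendence degree is at most $n+k$. If it is zero, then $\mathcal F=\mathbb C$.

Otherwise let $f$ be a transcendence basis, and keep $U$, $V$, $c$ as above. Let $g\in\mathcal F$ have degree $\kappa$ over $\mathbb C(f)$. Replace it by the element $bg$ of Lemma 2.3, which lies in some $R_\nu(f)$. The sums $\sum_{i<\kappa}b_i(f)g^i$ with $\deg b_i\le\ell$ belong to $R_{\ell+\kappa\nu}(f)$. Lemma 2.2 therefore gives
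$$\kappa\binom{\ell+d}{d}\le\binom{[c(\ell+\kappa\nu)]+d}{d}.$$
Letting $\ell\to\infty$, we obtain $\kappa\le c^d$, a bound independent of $g$. By the primitive element theorem, an element of maximal degree generates $\mathcal F$ over $\mathbb C(f)$. This proves (1), and also (S1)–(S3).

Conversely, assume (1). Let $O_f$ be the set of all points of $O$ where $f$ is smooth and of maximal rank. The integral closure of $\mathbb C[t,tf]$ in the finitely generated field $\mathcal F(t)$ is a finite module, hence so is $\bigoplus R_\ell(f)t^\ell$. Thus there are $g_1,\dots,g_N$, integral over $\mathbb C[f]$, such that each $g\in R_\ell(f)$ is a polynomial of degree $\le\ell+1$ in $\Phi=(f,g_1,\dots,g_N)$.

Let $Y$ be the irreducible affine variety defined by the relations among the components of $\Phi$. By (1), its dimension is the rank of $f$ on $O_f$, which we may suppose positive. On some open subset of $V$, the map $\Phi$ is smooth, has constant real rank, and takes values in $\operatorname{reg}Y$. So $\Phi(V)$ contains a generic submanifold of $\operatorname{reg}Y$. By (F3), it contains a compact set $K$ that is not pluripolar in $Y$.

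By Sadullaev's theorem [Sa2], for every bounded $K'\subset Y$ there is $C$ such that $\sup_{K'}|Q|\le C^{\deg Q}\sup_K|Q|$ for all polynomials $Q$. The set $K'=\Phi(U)$ is bounded by (2.1), and (2.2) follows. ∎

The theorem of [HN3] is now recovered from the following.

**Proposition 2.4.** *If $M$ is compact and has property $E$, then $M$ is regular for $\mathcal K(M)$, and condition (2) holds.*

*Proof.* Regularity follows from (F1) and the identity theorem. Write $f_i=s_i/s_0$, with CR sections of a locally CR trivial Hermitian line bundle $F$ [HN3, §1]. For $g\in R_\ell(f)$, the local representatives of $\sigma=gs_0^\ell$ are meromorphic germs that are integral over the holomorphic germs. So $\sigma$ is a CR section of $F^\ell$.

By (F2), $M$ is covered by finitely many open sets $\omega_a\Subset\Omega_a$, where $\Omega_a$ is an ambient ball to which a representative of $\sigma$ extends with the bound $C^\ell\sup_M|\sigma|$. For nonempty open $V'\subset\omega_a$, the two constants theorem and (F3) give $\theta>0$ and $C$, independent of $\sigma$ and $\ell$, such that
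$$\sup_{\omega_a}|\sigma|\le C^\ell\big(\sup_{V'}|\sigma|\big)^\theta\big(\sup_M|\sigma|\big)^{1-\theta}.$$
Iterating along chains of the $\omega_a$ gives $\sup_M|\sigma|\le C_V^\ell\sup_V|\sigma|$. This is (2.2) for $U\Subset\{s_0\ne0\}$. ∎

## §3 Essentially pseudoconcave manifolds

Let $M$ be compact and satisfy condition $W$. By Lemma 1.1, this covers every compact essentially pseudoconcave manifold.

**Theorem 3.1.** *$\hat{\mathcal K}(M)$ is a field, and Siegel's theorems hold for it.*

**Theorem 3.2.** *Suppose moreover that $O=M$, as happens when $M$ is 1-pseudoconcave. Then $\tilde{\mathcal K}(M)$ and $\mathcal K(M)$ are fields, and Siegel's theorems hold for both.*

Write $\sum[L_j,\bar L_j]=L_0-\bar L_0$, with $L_0$ a section of $T^{0,1}M$. The operator
$$P=\sum_{j=1}^r\bar L_jL_j+L_0=\sum_{j=1}^{2r}X_j^2+\operatorname{Re}L_0$$
is real and annihilates CR distributions. It is hypoelliptic on $O$ by Hörmander's theorem [Ho]. Adjoints will refer to a fixed smooth positive density.

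If $s$ is an $A$-function, then $L_j\log s=-A(L_j)$. So, where $s\neq0$,
$$P\log|s|=c_A:=-\operatorname{Re}\Big(\sum_j\bar L_j(A(L_j))+A(L_0)\Big).\tag{3.1}$$
The function $c_A$ is smooth also at the zeros of $s$.

For $\gamma>0$, let $\mathcal S_\gamma(\omega)$ be the set of continuous $u:\omega\to[-\infty,\infty)$ that are smooth and satisfy $Pu\ge-\gamma$ wherever they are finite. By (3.1), each Hermitian CR line bundle $F$ has a constant $\gamma_F$ such that $\log|s|\in\mathcal S_{\gamma_F}(M)$ for all its CR sections $s$.

**Lemma 3.3.** *Let $\omega$ be $M$ or a connected open subset of $O$. Let $S$ be closed in $\omega$, with $\emptyset\neq S\ne\omega$. There are $x_0\in S$, a coordinate ball $B\Subset\omega$ about $x_0$, and a smooth real function $\rho$, such that*
$$\rho(x_0)=0,\qquad\rho<0\ \text{ on }S\cap\bar B\setminus\{x_0\},\qquad\sum_j(X_j\rho)^2>0\ \text{ on }\bar B.$$

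*Proof.* The set $\omega$ is a single orbit of the $X_j$, by condition $W$ or by the Chow–Rashevskii theorem. So some integral curve of some $X_j$ leaves $S$. Bony's theorem [Bo, Théorème 2.1] says that a closed set is invariant under any smooth vector field orthogonal to all its exterior normals. Hence some coordinate ball $\{|x-y|<R\}$, disjoint from $S$, touches $S$ at a point $x_0$ where $X_j$ is transversal to its boundary. Shrink the ball so that it touches $S$ only at $x_0$, and put $\rho=R^2-|x-y|^2$. ∎

**Proposition 3.4.** *For each nonempty open $V\subset M$ there is $C_V$ such that*
$$\max_Mu\le\sup_Vu+C_V\gamma\qquad(\gamma>0,\ u\in\mathcal S_\gamma(M)).$$

*Proof.* If not, after normalizing we find $u_j\in\mathcal S_{1/j}(M)$ with $\max u_j=0$ and $u_j\le-1$ on $V$. Put
$$u(x)=\limsup_{j\to\infty,\ y\to x}u_j(y).$$
This function is upper semicontinuous and nonpositive. The set $S=\{u=0\}$ is closed, nonempty by compactness, and disjoint from $V$.

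Take $x_0$, $B$, $\rho$ from Lemma 3.3. For large $t$, the function $\psi=e^{t\rho}-1$ satisfies $P\psi\ge c>0$ on $\bar B$. Since $\psi<0$ on $S\cap\partial B$, for small $\delta>0$ we have
$$\max_{\partial B}(u+\delta\psi)<0=(u+\delta\psi)(x_0).$$
So for infinitely many $j$ the function $u_j+\delta\psi$ has a finite local maximum in $B$. At that point
$$0\ge P(u_j+\delta\psi)\ge\delta c-1/j,$$
which is impossible for large $j$. ∎

In particular, a nonzero global CR section of a CR line bundle vanishes on no nonempty open set.

**Lemma 3.5.** *Let $\omega\subset O$ be open and connected, and let $u\in\mathcal S_\gamma(\omega)$, $u\not\equiv-\infty$. Then $u\in L^1_{\rm loc}(\omega)$, and $Pu\ge-\gamma$ in the sense of distributions.*

*Proof.* Choose a smooth convex $\vartheta$ with $\vartheta(t)=0$ for $t\le-1$ and $\vartheta(t)=t$ for $t\ge1$. The functions $u_\nu=\vartheta(u+\nu)-\nu$ are smooth, decrease to $u$, and satisfy $Pu_\nu\ge-\gamma$. So it suffices to prove local integrability.

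Let $S$ be the closed set of points near which $u$ is not integrable. Then $S\ne\omega$. Suppose $S\neq\emptyset$, and take $x_0$, $B$, $\rho$ from Lemma 3.3. Let $\chi\in C_0^\infty(B)$ be nonnegative and equal to 1 near $x_0$, and put $\psi=\chi\cdot(\rho+\delta)_+^3$. With $t=\rho+\delta$ we have
$$P^*(t^3)=6t\sum_j(X_j\rho)^2+O(t^2).$$
For small $\delta>0$, the set $S\cap\operatorname{supp}\psi$ lies in the interior of $\{\chi=1\}$, and $t\le\delta$ on it. Hence $P^*\psi\ge0$ near $S$, and $P^*\psi(x_0)>0$.

We may assume that $u_\nu\le0$ on $B$. From $\int u_\nu P^*\psi\ge-\gamma\int\psi$ we get
$$\int|u_\nu|(P^*\psi)^+\le\gamma\int\psi+\int|u|(P^*\psi)^-.$$
The right side is finite, because $(P^*\psi)^-$ has compact support outside $S$. By monotone convergence, $u$ is integrable near $x_0$. This is a contradiction. ∎

In particular, an $A$-function on a connected open subset of $O$ either vanishes identically or has a zero set of measure zero.

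*Proof of Theorem 3.1.* Proposition 3.4 shows that $\hat{\mathcal K}(M)$ is a field. The set $O$ is regular for it. Indeed, (a) holds because $P$ is hypoelliptic, and (b) follows by applying the last remark to $p-qh$, where locally $g=p/q$.

Write $f_i=s_i/s_0$, with CR sections of one bundle $F$. Let $g=p/q$ be a nonzero element of $R_\ell(f)$, where $p$ and $q$ are sections of another bundle. Choose Hermitian metrics for which $|s_0|,|p|,|q|\le1$. For $\varepsilon>0$ put
$$u_\varepsilon=\log|g|+\ell\log|s_0|+\varepsilon\log|pqs_0|\tag{3.2}$$
where $pqs_0\ne0$, and $u_\varepsilon=-\infty$ elsewhere.

By (2.1), the function $|g||s_0|^\ell$ is bounded, so $u_\varepsilon$ is continuous. Thus $u_\varepsilon\in\mathcal S_{\ell\gamma_F+\varepsilon\gamma'}(M)$, with $\gamma'$ independent of $\varepsilon$. Apply Proposition 3.4 and let $\varepsilon\to0$. We obtain
$$|g||s_0|^\ell\le e^{C_V\gamma_F\ell}\sup_V|g|.$$
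This gives (2.2) for all $V\subset U\Subset\{s_0\ne0\}$. Since $\{s_0\ne0\}$ is dense, it contains a suitable $O_f$, and Theorem 2.1 applies. ∎

For Theorem 3.2 we cannot assume that the local denominators patch together to a section of a line bundle. We replace the section by a potential.

**Lemma 3.6.** *Let $O=M$, and let $\beta\ge0$ be smooth and not identically zero. Then $Q=\beta-P$ is bijective on $\mathcal D'(M)$, and $Qu\ge0$ implies $u\ge0$.*

*Proof.* First let $u$ be smooth and real, with $Qu\ge0$. Where $u<0$ we have $Pu\le0$. By Bony's strong maximum principle [Bo], a negative minimum would make $u$ a negative constant, and then $Qu=\beta u$ would be negative somewhere. So $u\ge0$. In particular $Q$ is injective on $C^\infty(M)$.

For large $t$, integration by parts gives $\|u\|_0\le\|(Q+t)u\|_0$ and $\|u\|_0\le\|(Q^*+t)u\|_0$ for smooth $u$. By duality and hypoellipticity, $Q+t$ has an inverse $T$ on $L^2$, and $T^*$ is the inverse of $Q^*+t$. Hörmander's subelliptic regularity [Ho] shows that $T$ is compact.

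The equation $Qu=h$ is equivalent to $(1-tT)u=Th$. By the Fredholm alternative, $1-tT$ and $1-tT^*$ are invertible. Hence $Q$ and $Q^*$ are isomorphisms of $C^\infty(M)$, and by transposition $Q$ is bijective on $\mathcal D'(M)$. Since $Q^{-1}$ preserves the positivity of smooth functions, so does its adjoint $(Q^*)^{-1}$. By transposition, $Q^{-1}$ preserves the positivity of distributions. ∎

*Proof of Theorem 3.2.* By Lemma 3.5 both rings are fields, and $M$ is regular for them as before. We verify (2.2) in $\tilde{\mathcal K}(M)$. It then holds in $\mathcal K(M)$ also.

Cover $M$ by finitely many connected open sets $\omega_a$ on which $f_i=p_{ai}/q_a$, where $p_{ai}$ and $q_a$ are $A_a$-functions and $|c_{A_a}|\le\gamma$. Put
$$\lambda=\tfrac12\log(1+|f|^2),\qquad\varphi_a=\lambda+\log|q_a|.$$
The function $\varphi_a$ is locally bounded above and is at least $\log|q_a|$, so it is locally integrable. With a subordinate partition of unity $\chi_a$, define the real distribution
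$$\mu=\sum_a\chi_a(P\varphi_a+\gamma).$$
Both $f$ and $\mu$ are smooth on the dense open set
$$M_f=M\setminus\bigcup_a\big(\operatorname{supp}\chi_a\cap\{q_a=0\}\big).$$

Let $g\in R_\ell(f)$ be nonzero, and put $v=\log|g|-\ell\lambda$. This function is integrable by Lemma 3.5. Near a point of $\omega_a$, write $g=p/q$ and form (3.2) with $q_a$ in place of $s_0$. Applying Lemma 3.5 and letting $\varepsilon\to0$, we find that $P(v+\ell\varphi_a)\ge-\ell\gamma$ on $\omega_a$. Therefore $Pv\ge-\ell\mu$ on $M$.

Given $V\subset U\Subset M_f$, take $\beta$ as in Lemma 3.6 with support in $V$, and let $\Psi=Q^{-1}\mu$. The distribution $\Psi$ is smooth on $M_f$, and it does not depend on $g$ or $\ell$. With $b=\log\sup_V|g|$ we have
$$Q(b+\ell\Psi-v)=\beta(b-v)+\ell\mu+Pv\ge0.$$
Hence $\log|g|\le b+\ell(\Psi+\lambda)$ on $M_f$. Since $\Psi+\lambda$ is bounded on $U$, this is (2.2). ∎

## §4 Subelliptic manifolds

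Let $M$ be compact and *subelliptic*, which means that for some $\epsilon>0$
$$\|u\|_\epsilon\le C\big(\|\bar\partial_Mu\|_0+\|u\|_0\big)\qquad(u\in C^\infty(M)).\tag{4.1}$$
The norms are Sobolev norms. The estimate holds under concavity conditions of higher order, which allow semidefinite Levi forms [AHNP1].

**Theorem 4.1.** *Assume that a CR section of a CR line bundle over a connected open set vanishes identically if it vanishes on a nonempty open subset. Then $\hat{\mathcal K}(M)$ is a field, and Siegel's theorems hold for it.*

As usual, (4.1) gives the same gain of $\epsilon$ at every Sobolev level, and it makes CR distributions smooth. So $\hat{\mathcal K}(M)$ is a field and $M$ is regular for it, exactly as in §3. It remains to prove (2.2).

Fix a Riemannian metric, with balls $B(x,r)$. Apply the Sobolev estimates finitely many times, with nested cut-off functions at scale $r$, and then Sobolev's lemma. This gives an exponent $a_0>0$ such that
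$$|dh(x)|\le Cr^{-a_0}\sup_{B(x,r)}|h|\qquad(h\text{ CR on }B(x,r),\ 0<r\le1).\tag{4.2}$$

Let $f_i=s_i/s_0$, with sections of a Hermitian CR line bundle $F$, and let $d$ be the maximal rank of $f$. The case $d=0$ is trivial. Otherwise we renumber so that $z=(f_1,\dots,f_d)$ has $dz\not\equiv0$. Then
$$\sigma=s_0^{2d+1}dz$$
is a smooth section of $F^{2d+1}\otimes\Lambda^d\mathbb CT^*M$ on all of $M$. Its norm $\tau=|\sigma|$ is Lipschitz, and $\tau\le C|s_0|$. Let $O_f$ be a component of $\{\tau>0\}$. On $O_f$ we have
$$|f|\le C\tau^{-1},\qquad|dz_i|\le C\tau^{-2},\qquad|dz|\ge\tau/C.\tag{4.3}$$

A *solution* is a smooth function $h$ on an open subset of $O_f$ with $dh\wedge dz=0$. Solutions are CR, and the $f_i$ are solutions. If $h$ is a solution, then $dh=\sum(\partial_ih)\,dz_i$, and $d^2h=0$ shows that the $\partial_ih$ are solutions.

Call $B(x,r)$ *admissible* if $x\in O_f$ and $r\le\epsilon_0\tau(x)^2$. We fix $\epsilon_0$ so small that for such a ball $r\le1$, the function $\tau$ is at least $\tau(x)/2$ on it, and its image under $z$ has diameter at most 1. Put $a=a_0+d$. For a ball $B(y,\rho)$ inside an admissible $B(x,r)$, with $\rho\le r$, Cramer's rule together with (4.2) and (4.3) gives
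$$|\partial_ih(y)|\le C\rho^{-a}\sup_{B(y,\rho)}|h|.\tag{4.4}$$

**Lemma 4.2.** *For each $\nu>0$, the space $\mathcal E_\nu$ of solutions on $O_f$ that are $O(\tau^{-\nu})$ has finite dimension.*

*Proof.* For $h\in\mathcal E_\nu$, (4.2) gives $dh=O(\tau^{-\nu-2a_0})$. So for a fixed large $N$, the section $u=h\,\sigma^{\otimes N}$, extended by zero outside $O_f$, is of class $C^1$.

The Lie derivative of $dz_i$ along a section $L$ of $T^{0,1}M$ is $d(Lz_i)=0$. Hence, in local frames, the components of $\sigma$ satisfy $|\bar\partial_M\sigma|\le C|\sigma|$. Those of $u$ then satisfy $|\bar\partial_Mu|\le C|u|$, with $C$ independent of $h$. By (4.1) and a partition of unity, $\|u\|_\epsilon\le C\|u\|_0$. Rellich's lemma completes the proof. ∎

Let $\pi:X\to\mathbb C^d$ be an unramified Stein Riemann domain. Let $\delta(p)$ be the radius of the largest schlicht ball about $p$. On a component where $\delta$ is finite, $-\log\delta$ is plurisubharmonic.

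We use the Ohsawa–Takegoshi theorem [OT] in the following form, obtained by applying it to the $d$ coordinates in turn. If $\psi$ is plurisubharmonic on $X$ and $\psi(p)>-\infty$, there is a holomorphic $\Phi$ on $X$ with
$$\Phi(p)=1,\qquad\int_X|\Phi|^2e^{-\psi}\big(1+|\pi-\pi(p)|^2\big)^{-2d}\le C_d\,e^{-\psi(p)}.\tag{4.5}$$

**Lemma 4.3.** *There is $c>0$ with the following property. Let $B(x,r)$ be admissible, let $X$ be a Stein Riemann domain, and let $\iota:B(x,r)\to X$ be continuous with $\pi\circ\iota=z$. Then $\delta(\iota(x))\ge cr^{2a}$.*

*Proof.* We may assume that $X$ is connected and $\delta$ is finite. Put $t(y)=r/2-\operatorname{dist}(x,y)$, and choose $y\in B(x,r/2)$ at which $t^{2a}/(\delta\circ\iota)$ is maximal. Put
$$p=\iota(y),\qquad\eta=\delta(p),\qquad\rho=(1-2^{-1/(2a)})\,t(y).$$
Then $\delta\circ\iota\ge\eta/2$ on $B(y,\rho)$. By the choice of $y$, it suffices to show that $\eta\ge c\rho^{2a}$. We may suppose that $\eta$ is small.

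Since the schlicht ball about $p$ is maximal, it contains a point $p'$ at distance $7\eta/8$ from $p$ with $\delta(p')=\eta/8$. Let $N$ be the least integer with $2^{-N}\le\eta^{d+1}$. Apply (4.5) at $p'$ with $\psi=-2N\log\delta$.

Suppose $\delta(q)\ge s$, where $s\le1$, and $|\pi(q)-\pi(p)|\le1$. The mean value inequality on the ball of radius $s/2$ about $q$ gives
$$|\Phi(q)|\le Cs^{-d}\Big(\frac{\eta}{4s}\Big)^N.$$
Taking $s=\eta/2$, we get $|\Phi\circ\iota|\le C\eta$ on $B(y,\rho)$. Taking $s=\eta/16$, we get $|\Phi|\le C\eta^{-d}4^N$ on the ball of radius $15\eta/16$ about $p$.

Let $c_j$ be the value at $p'$ of the term of degree $j$ in the Taylor series of $\Phi$ at $p$. Then $\sum c_j=1$. Cauchy's inequality and $(14/15)^{40}<1/8$ give
$$\sum_{j>40N}|c_j|\le C\eta^{-d}4^N\sum_{j>40N}(14/15)^j\le C\eta.$$
For $j\le40N$, apply (4.4) $j$ times, with radius $\rho/j$, to the solution $\Phi\circ\iota$ and its derivatives. This gives
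$$|c_j|\le C\eta\,\big(C_1\eta\,(40N/\rho)^a\big)^j.$$
If $C_1\eta(40N/\rho)^a\le1/2$, we obtain $1\le C\eta$, which is false for small $\eta$. Hence $\rho^a\le C\eta N^a\le C\eta^{1/2}$. ∎

*Proof of Theorem 4.1.* Let $Q$ be a polynomial and $B(x,r)$ an admissible ball. Applying Lemma 4.3 to the Stein open sets $\{|Q|<m\}\subset\mathbb C^d$, we see that $|Q|\le\sup_{B(x,r)}|Q\circ z|$ on the ball of radius $cr^{2a}$ about $z(x)$.

By the Baouendi–Treves theorem [BT], every solution is locally a uniform limit of polynomials in $z$. So near each point a solution has the form $H\circ z$, with $H$ a holomorphic germ. The germ is unique, since its Taylor coefficients are computed by the operators $\partial_i$. In particular, a solution on $O_f$ that vanishes on a nonempty open set is zero.

Let $g\in R_\ell(f)$ be nonzero. The function $bg$ of Lemma 2.3 is a solution on $O_f$, so $g$ is locally a meromorphic function of $z$. Being integral over the holomorphic germs, it is locally a holomorphic function of $z$.

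These germs define a continuous map $\iota$ from $O_f$ into one component $X$ of the space of holomorphic germs on $\mathbb C^d$. This component is the domain of existence of a holomorphic function $G$ with $G\circ\iota=g$. It is a Stein Riemann domain, by the theorems of Cartan–Thullen and Oka. Now apply Lemma 4.3 to the Stein open subsets $\{|G|<m\}$ of $X$. For every admissible $B(x,r)$, we find a schlicht ball of radius $cr^{2a}$ about $\iota(x)$ on which $|G|\le\sup_{B(x,r)}|g|$.

Let $V\subset U\Subset O_f$, and take $x_1\in U$ with $g(x_1)\ne0$. Apply (4.5) at $\iota(x_1)$ with $\psi=(2/\ell)\log|G|$, and put
$$h=|g(x_1)|^{1/\ell}\,\Phi\circ\iota.$$
For every admissible $B(x,r)$, the mean value inequality gives
$$|h(x)|\le Cr^{-2ad}(1+|z(x)|)^{2d}\sup_{B(x,r)}|g|^{1/\ell},\tag{4.6}$$
where $C$ does not depend on $g$, $\ell$ or $x_1$. Take $r=\epsilon_0\tau(x)^2$, and use (2.1) and (4.3). We find that $h\in\mathcal E_\nu$, with $\nu=4ad+2d+1$. This exponent does not depend on $g$ or $\ell$.

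Choose a nonempty open $V'\Subset V$. The supremum over $V'$ is a norm on $\mathcal E_\nu$, which has finite dimension by Lemma 4.2. Using (4.6) on $V'$ with a fixed small $r$, we conclude that
$$|g(x_1)|^{1/\ell}=h(x_1)\le C\sup_{V'}|h|\le C'\sup_V|g|^{1/\ell}.$$
This is (2.2), and Theorem 2.1 applies. ∎

## §5 The Chow theorem

Let $M$ be as in Theorem 3.1 or Theorem 4.1.

**Theorem 5.1.** *Let $\phi:M\to\mathbb{CP}^N$ be a smooth CR map, and let $e$ be the maximal dimension of the complex span of $\phi_*T_xM$. Then the Zariski closure $Y$ of $\phi(M)$ is irreducible of dimension $e\le n+k$. If $e=n+k$, then $\hat{\mathcal K}(M)$ is a finite extension of the field $\mathcal R(Y)$ of rational functions on $Y$.*

*Proof.* Homogeneous polynomials pull back to CR sections of the powers of $\phi^*\mathcal O(1)$. A product of nonzero sections is nonzero, so $Y$ is irreducible and $\mathcal R(Y)\subset\hat{\mathcal K}(M)$. This subfield is generated by the affine coordinates of $\phi$, whose maximal rank is $e$. By (S1) its transcendence degree is $e$. The last assertion follows from (S2) and (S3). ∎

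*Remark.* The extension can be proper even for an embedded pseudoconcave $M$. Thus the isomorphism $\mathcal R(Y)\simeq\mathcal K(M)$ stated in [HN3, Theorem 5.2] has to be weakened to finiteness.

To see this, write the points of $\mathbb{CP}^3$ as $[z':z'']$ with $z',z''\in\mathbb C^2$, and let $M=\{2|z''|=|z'|\}$. Let $Y$ be the quotient of $\mathbb{CP}^3$ by the involution exchanging $z'$ and $z''$. The open set $\{|z''|<|z'|\}$ is disjoint from its image under the involution, so $M$ embeds generically in $\operatorname{reg}Y$. But $\mathcal K(M)$ contains $\mathcal R(\mathbb{CP}^3)$, which has degree two over $\mathcal R(Y)$.

## §6 A counterexample

Property $E$ and essential pseudoconcavity both imply the strong maximum principle. That principle alone does not give Siegel's theorems.

**Theorem 6.1.** *There is a connected compact real analytic hypersurface $M$ of type $(4,1)$, containing a compact complex manifold $K$ of real codimension three, such that:*

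1. *the Levi form is nowhere zero, and it is indefinite on $M\setminus K$;*
2. *a smooth CR function on a connected open subset of $M$ is constant if its modulus has a local maximum;*
3. *the field $\mathcal K(M)$ contains a continuum of algebraically independent functions, any two of which are analytically dependent.*

*Proof.* Fix a nonconstant real analytic function $\theta:\mathbb{CP}^1\to[0,\pi/4]$. For $\zeta\in\mathbb C^2\setminus\{0\}$, $y\in\mathbb{CP}^1$ and $\eta,w\in\mathbb C$, put
$$\rho=|\eta|^2+\frac{|w|^2}{|\zeta|^2}-\operatorname{Re}\big(e^{-i\theta(y)}w\big).$$
The map $(\zeta,y,\eta,w)\mapsto(2\zeta,y,2\eta,4w)$ multiplies $\rho$ by 4. It generates a free and properly discontinuous action of $\mathbb Z$. Let $M$ be the quotient of $\{\rho=0\}$.

Then $M$ is a bundle of ellipsoids over the product of a Hopf surface and $\mathbb{CP}^1$. Let $K$ be the section $\{\eta=w=0\}$. It is exactly the zero set of $w$ in $M$.

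(1) The Levi form is positive on the complex tangent line of each ellipsoid. Suppose $w\ne0$, and let $\zeta'$ be a unit vector orthogonal to $\zeta$. Along the line $t\mapsto\zeta+t\zeta'$, the function $\rho$ equals a constant plus $|w|^2/(|\zeta|^2+|t|^2)$. So this direction is complex tangent, and the Levi form is negative on it.

(2) By (1) and Lewy's extension theorem, $M\setminus K$ has property $E$. Since $K$ disconnects no open set, weak unique continuation holds on $M$, and $\mathcal K(M)$ is a field. It remains to consider a local maximum of $|g|$ at a point $p\in K$ with $g(p)\ne0$.

Put $h=1-g/g(p)$, so that $\operatorname{Re}h\ge0$ near $p$. The restriction of $h$ to $K$ is holomorphic, hence zero near $p$. Expand $dh$ in the differentials of the five holomorphic coordinates, and let $a$ be the coefficient of $dw$. It is a CR function, so it is holomorphic on $K$.

At a point of $K$, the vector with $dw=ie^{i\theta}$ and all other components zero is tangent to $M$. Since $\operatorname{Re}h$ is minimal along $K$, the function $ae^{i\theta}$ is real on $K$ near $p$. If $a$ were not identically zero there, $\theta$ would be harmonic on an open set. By analyticity it would be harmonic on $\mathbb{CP}^1$, and so constant. Therefore $a=0$ on $K$ near $p$.

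On each ellipsoid near $p$, the function $h$ extends holomorphically, and smoothly up to the ellipsoid, to the cap
$$\{\rho<0,\ \operatorname{Re}(e^{-i\theta}w)<\varepsilon\},$$
with $\varepsilon>0$ fixed. The maximum principle on the discs $w=\text{const}$ shows that the extension has nonnegative real part. At $\eta=w=0$ it vanishes, and so does its normal derivative $ae^{i\theta}$. By Hopf's lemma the extension is zero. Thus $h=0$ near $p$, and $g$ is constant.

(3) On $\{\rho=0,\ w\ne0\}$ we have $|\arg w|<3\pi/4$. So the principal branch of the square root satisfies
$$\operatorname{Re}w^{-1/2}\ge\cos(3\pi/8)\,|w|^{-1/2}.$$
Let $G$ be an entire function of order less than $1/2$. Then $G(\zeta_1^2/w)\exp(-w^{-1/2})$ and all its derivatives decay faster than every power of $|w|$ as $w\to0$ on $\{\rho=0\}$, locally uniformly. Extended by zero, it is a smooth CR function. The same holds for $\exp(-w^{-1/2})$. Since $\zeta_1^2/w$ is invariant under $\mathbb Z$, it follows that $G(\zeta_1^2/w)\in\mathcal K(M)$.

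Any two functions of this form are analytically dependent. Now take the Mittag-Leffler functions
$$G_\alpha(t)=\sum_{j\ge0}\frac{t^j}{\Gamma(1+\alpha j)},\qquad\alpha>2.$$
The function $G_\alpha$ has order $1/\alpha$, and $\log G_\alpha(t)\sim t^{1/\alpha}$ as $t\to+\infty$. So the ratio of two distinct monomials in the $G_\alpha$ tends to $0$ or to $\infty$, and the $G_\alpha$ are algebraically independent. The values of $\zeta_1^2/w$ on $M$ contain an open set. Hence the functions $G_\alpha(\zeta_1^2/w)$ are algebraically independent as well. ∎

## References

[A] A. Andreotti, *Théorèmes de dépendance algébrique sur les espaces complexes pseudo-concaves*, Bull. Soc. Math. France 91 (1963), 1–38.

[AHNP1] A. Altomani, C. D. Hill, M. Nacinovich, E. Porten, *Complex vector fields and hypoelliptic partial differential operators*, Ann. Inst. Fourier 60 (2010), 987–1034.

[AHNP2] A. Altomani, C. D. Hill, M. Nacinovich, E. Porten, *Holomorphic extension from weakly pseudoconcave CR manifolds*, arXiv:0903.5318.

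[BT] M. S. Baouendi, F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981), 387–421.

[Bm] E. Bombieri, *Algebraic values of meromorphic maps*, Invent. Math. 10 (1970), 267–287.

[Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969), 277–304.

[D] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.

[DF] K. Diederich, J. E. Fornæss, *Pseudoconvex domains: an example with nontrivial Nebenhülle*, Math. Ann. 225 (1977), 275–292.

[HN1] C. D. Hill, M. Nacinovich, *A weak pseudoconcavity condition for abstract almost CR manifolds*, Invent. Math. 142 (2000), 251–283.

[HN2] C. D. Hill, M. Nacinovich, *Weak pseudoconcavity and the maximum modulus principle*, arXiv:0711.1548.

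[HN3] C. D. Hill, M. Nacinovich, *Fields of CR meromorphic functions*, arXiv:0710.5166.

[HN4] C. D. Hill, M. Nacinovich, *Elementary pseudoconcavity and fields of CR meromorphic functions*, arXiv:0710.5031.

[Ho] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[Le] C. LeBrun, *Twistor CR manifolds and three-dimensional conformal geometry*, Trans. Amer. Math. Soc. 284 (1984), 601–616.

[NP1] M. Nacinovich, E. Porten, *$\mathcal C^\infty$-hypoellipticity and extension of CR functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 677–703.

[NP2] M. Nacinovich, E. Porten, *Weak q-concavity conditions for CR manifolds*, arXiv:1611.02553.

[NR] T. Napier, M. Ramachandran, *The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of Kähler manifolds*, J. Amer. Math. Soc. 11 (1998), 375–396.

[OT] T. Ohsawa, K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987), 197–204.

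[Sa1] A. Sadullaev, *A boundary uniqueness theorem in $\mathbb C^n$*, Mat. Sb. 101 (1976), 568–583.

[Sa2] A. Sadullaev, *An estimate for polynomials on analytic sets*, Math. USSR Izv. 20 (1983), 493–502.

[Si] C. L. Siegel, *Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten*, Nachr. Akad. Wiss. Göttingen (1955), 71–77.

[Su] H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973), 171–188.
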